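\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SET}{\mathbf{Set}}
\newcommand{\CABA}{\mathbf{CABA}}
\newcommand{\MAf}{\mathbf{MA}_f}
\newcommand{\BAf}{\mathbf{BA}_f}
\newcommand{\KFrf}{\mathbf{KFr}_f}
\newcommand{\KFrlf}{\mathbf{KFr}_{lf}}
\newcommand{\Pro}[1]{\mathrm{Pro}\text{-}#1}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

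\title{Profiniteness and Monadicity in Modal Logic,\\
without Frames or Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Berardinis and Ghilardi showed that profinite modal algebras are monadic over
complete atomic Boolean algebras and over $\SET$. We give a short proof, directly
from the definition of the Pro-Completion, which needs no representation by
Kripke frames or by topological algebras. It applies to every variety of Boolean
algebras with finitely many additional operations.
\end{abstract}

\section{Introduction}

Finite modal algebras are the algebraic side of finite Kripke semantics, and
profinite modal algebras are their formal cofiltered limits. If the modal operator
is left out, the same construction gives the category $\CABA$ of complete atomic
Boolean algebras, whose monadicity over $\SET$ is the basic case of a theorem of
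Par\'e~\cite{Pare}. De Berardinis and Ghilardi~\cite{DG} discovered that monadicity
survives the addition of the operator: the forgetful functors from the category
$\Pro{\MAf}$ of profinite modal algebras to $\CABA$ and to $\SET$ are both monadic.
Their theorem is the starting point of the infinitary calculi of~\cite{DG2}.

Two proofs have been given, and both pass through a concrete model of
$\Pro{\MAf}$. The original one constructs colimits of Kripke frames and shows that
the locally finite frames form a category dual to $\Pro{\MAf}$. It then describes
the epimorphisms and the equalizers of that category, in order to apply the Special
Adjoint Functor Theorem and Beck's theorem. The second proof appears, as reported
in~\cite{DG2,DB}, in the published version of~\cite{DG}. It combines Manes'
monadicity theorem for compact Hausdorff algebras~\cite{Manes} with results of
Gehrke on quotients of profinite algebras (see~\cite{Gehrke}). This topological
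approach goes back to Kennison and Gildenhuys~\cite{KG}; for the case of groups
see~\cite{Lim,Avery}.

We show that no concrete model is needed. A profinite algebra is by definition a
finite-limit preserving functor, so the left adjoint can simply be written down.
The other two hypotheses of Beck's theorem come from two remarks on \emph{finite}
algebras: reflexive coequalizers are computed on Boolean reducts, and a modal
morphism is a Boolean morphism satisfying one equation. Both remarks pass to the
Pro-Completion because filtered colimits of sets commute with finite limits. Thus
the proof uses no representation theorem for profinite modal algebras, no adjoint
functor theorem and no compactness argument. It does not even use the axioms for
$\Diamond$.

The ingredients are classical, and our contribution is the observation that they
suffice. We keep from~\cite{DG} the factorization through $\CABA$ and the use of the
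crude form of Beck's theorem. Lemma~\ref{lem:level} is due to Meyer~\cite{Meyer}
and Lemma~\ref{lem:power} to Par\'e; we prove both in full. Applying Beck's theorem
to a functor extended from finite objects is also a familiar device in Tannaka
duality~\cite{Deligne}.

Section~\ref{sec:pro} reviews Pro-Completions, Section~\ref{sec:fin} contains the
two remarks on finite algebras, and Section~\ref{sec:mon} proves the theorem.
Section~\ref{sec:var}, on which the proof does not depend, treats other varieties
and recovers the descriptions by profinite completions and by Kripke frames. We
assume familiarity with limits, adjoints and monads, as in~\cite{CWM}.

\section{Review of Pro-Completions}\label{sec:pro}

Throughout this section, $\mC$ is an essentially small category with finite limits.

\begin{definition}
The \emph{Pro-Completion} $\Pro{\mC}$ is the opposite of the category of
finite-limit preserving functors $\mC\to\SET$. We view $\mC$ as a full subcategory
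of it via $C\mapsto\mC(C,-)$.
\end{definition}

By the Yoneda Lemma, $\Hom(A,C)\cong A(C)$ for $A$ in $\Pro{\mC}$ and $C$ in $\mC$.
In particular, a morphism $\varphi$ is invertible as soon as $\Hom(\varphi,C)$ is
bijective for all $C$ in $\mC$. We shall use the following textbook facts
(see~\cite[Ch.~VI]{Stone} or~\cite[Ch.~6]{KS}).

\begin{theorem}\label{thm:pro}
\leavevmode
\begin{itemize}
\item[{\rm (i)}] $\Pro{\mC}$ has colimits and cofiltered limits. They are computed
pointwise, as limits and filtered colimits of $\SET$-valued functors. Hence finite
colimits commute with cofiltered limits in $\Pro{\mC}$.
\item[{\rm (ii)}] The inclusion $\mC\hookrightarrow\Pro{\mC}$ preserves finite
limits and all colimits that exist in $\mC$.
\item[{\rm (iii)}] For each $A$ in $\Pro{\mC}$, the comma category
$A\downarrow\mC$ is cofiltered and $A\cong\lim_{A\to C}C$.
\item[{\rm (iv)}] If $\mathcal{E}$ has cofiltered limits, each functor
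$\Phi:\mC\to\mathcal{E}$ extends, uniquely up to isomorphism, to a functor
$\widehat\Phi:\Pro{\mC}\to\mathcal{E}$ preserving cofiltered limits, namely
$\widehat\Phi(A)=\lim_{A\to C}\Phi(C)$. Natural transformations extend by the same
formula.
\end{itemize}
\end{theorem}

Statement (iii) also holds for finite diagrams.

\begin{lemma}[Meyer]\label{lem:level}
If $J$ is a finite category, every diagram $D:J\to\Pro{\mC}$ is a cofiltered limit
of diagrams $J\to\mC$.
\end{lemma}

\begin{proof}
Let $I=D\downarrow\mC^J$, whose objects are the natural transformations $D\to E$
with $E:J\to\mC$. By Theorem~\ref{thm:pro}(ii), $I$ has finite limits, so it is
cofiltered. We check that $D\cong\lim_I E$ at each object $j$ of $J$.

For $C$ in $\mC$, the finite powers $C^{J(k,j)}$, with $k$ in $J$, form a diagram
$C^{J(-,j)}$ in $\mC$. Morphisms $E(j)\to C$ correspond to natural transformations
$E\to C^{J(-,j)}$, naturally in $E:J\to\Pro{\mC}$. So the evaluation functor
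$I\to D(j)\downarrow\mC$ has a right adjoint, which sends $D(j)\to C$ to
$D\to C^{J(-,j)}$. A functor with a right adjoint is initial, so restricting along
it does not change limits \cite[IX.3]{CWM}. Therefore
$\lim_I E(j)\cong\lim_{D(j)\to C}C\cong D(j)$.
\end{proof}

\begin{example}\label{ex:caba}
The category $\BAf$ of finite Boolean algebras is dual to that of finite sets, so
the finite-limit preserving functors $\BAf\to\SET$ are the functors
$\Pow(n)\mapsto X^n$, with $X$ a set. Hence $\Pro{\BAf}\simeq\SET^{\op}$. By Tarski
duality, $\SET^{\op}$ is equivalent, via the powerset, to the category $\CABA$ of
complete atomic Boolean algebras and complete homomorphisms. From now on we identify
$\Pro{\BAf}$ with $\CABA$.
\end{example}

\section{Modal Algebras and Boolean Reducts}\label{sec:fin}

A \emph{modal algebra} is a Boolean algebra with a unary operation $\Diamond$
preserving finite joins. Let $\MAf$ be the category of finite modal algebras and
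homomorphisms, and let $V:\MAf\to\BAf$ forget $\Diamond$. Finite limits in $\MAf$,
$\BAf$ and $\CABA$ are computed on underlying sets.

\begin{definition}
The \emph{forgetful functor} $U:\Pro{\MAf}\to\CABA$ is the extension of $V$ given by
Theorem~\ref{thm:pro}(iv), that is, $UA=\lim_{A\to C}VC$. The forgetful functor to
$\SET$ is $U$ followed by the underlying set functor $\CABA\to\SET$.
\end{definition}

These are the functors of~\cite{DG}, since the latter also preserve cofiltered
limits and agree with ours on finite algebras.

Recall that a parallel pair $f,g:M\rightrightarrows N$ is \emph{reflexive} if there
is $s:N\to M$ with $fs=gs=1_N$. Our first remark on finite algebras is a standard
one in universal algebra.

\begin{lemma}\label{lem:coeq}
$\MAf$ has coequalizers of reflexive pairs, and $V$ preserves them.
\end{lemma}

\begin{proof}
Let $\sim$ be the equivalence relation on $N$ generated by the pairs $(fa,ga)$. For
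any basic operation $\omega$, put $c=\omega(sb_1,\dots,a,\dots,sb_n)$. Then
\[
\omega(b_1,\dots,fa,\dots,b_n)=fc\;\sim\;gc=\omega(b_1,\dots,ga,\dots,b_n).
\]
So every operation respects $\sim$ in each argument, and $\sim$ is a congruence. The
quotient $N/{\sim}$ is the coequalizer both in $\MAf$ and in $\BAf$.
\end{proof}

The second remark restates the definition of a homomorphism.

\begin{remark}\label{rem:eq}
Fix $C$ in $\MAf$. For a finite Boolean algebra $B$, let $\Phi(B)$ be the set of
Boolean morphisms $B\to C$ and $\Psi(B)$ the set of all functions $B\to C$. This
defines functors $\Phi,\Psi:\BAf\to\SET^{\op}$. For $M$ in $\MAf$ we have an
equalizer diagram of sets
\begin{equation}\label{eq:hom}
\Hom(M,C)\lra\Phi(VM)\rightrightarrows\Psi(VM),
\end{equation}
whose parallel arrows send $h$ to $h\circ\Diamond_M$ and to $\Diamond_C\circ h$. The
diagram is natural in $M$, because the morphisms of $\MAf$ commute with $\Diamond$.
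\end{remark}

\section{Monadicity of Profinite Modal Algebras}\label{sec:mon}

We use Beck's theorem in its crude form (\cite[\S3.5]{BW},
\cite[A1.1.2]{Elephant}): \emph{a functor is monadic if it has a left adjoint,
reflects isomorphisms, and its domain has coequalizers of reflexive pairs, which it
preserves}. Both $\Pro{\MAf}$ and $\CABA$ have all coequalizers, by
Theorem~\ref{thm:pro}(i).

\begin{proposition}\label{prop:adj}
$U$ has a left adjoint.
\end{proposition}

\begin{proof}
For $B$ in $\CABA$, the functor $FB:=\CABA(B,V-):\MAf\to\SET$ preserves finite
limits, so it is an object of $\Pro{\MAf}$. Naturally in $A$, we have
\[
\Hom(FB,A)\cong\lim_{A\to C}\Hom(FB,C)\cong\lim_{A\to C}\CABA(B,VC)
\cong\CABA(B,UA).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:iso}
$U$ reflects isomorphisms.
\end{proposition}

\begin{proof}
Fix $C$ in $\MAf$ and extend the functors and natural transformations
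in~\eqref{eq:hom} to $\Pro{\MAf}$, by Theorem~\ref{thm:pro}(iv). By uniqueness, the
extended functors are $\Hom(-,C)$, $\widehat\Phi U$ and $\widehat\Psi U$. The
extension is computed by filtered colimits of sets, which commute with equalizers.
So we obtain an equalizer diagram
\[
\Hom(A,C)\lra\widehat\Phi(UA)\rightrightarrows\widehat\Psi(UA),
\]
natural in the object $A$ of $\Pro{\MAf}$. If $U\varphi$ is invertible, $\varphi$
induces bijections on the second and third terms, hence on the first. Thus
$\Hom(\varphi,C)$ is bijective for every $C$, and $\varphi$ is invertible.
\end{proof}

\begin{proposition}\label{prop:coeq}
$U$ preserves coequalizers of reflexive pairs.
\end{proposition}

\begin{proof}
A reflexive pair $f,g$ with its section $s$ is a diagram $D$ on a finite category
$J$ (the non-identity arrows are $f,g,s,sf,sg$), and its coequalizer is $\colim D$.
Consider the comparison morphism
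\[
\gamma_D:\colim UD\lra U(\colim D),
\]
which is natural in $D:J\to\Pro{\MAf}$. Its source and target preserve cofiltered
limits in $D$, because $U$ does and because of Theorem~\ref{thm:pro}(i), applied to
$\BAf$ and to $\MAf$. When $D$ takes values in $\MAf$, $\gamma_D$ is invertible by
Lemma~\ref{lem:coeq} and Theorem~\ref{thm:pro}(ii). By Lemma~\ref{lem:level}, every
$D$ is a cofiltered limit of such diagrams, so $\gamma_D$ is always invertible.
\end{proof}

To reach $\SET$, we recall why the same three properties hold in the Boolean case.

\begin{lemma}[Par\'e]\label{lem:power}
The functor $\CABA\to\SET$ has a left adjoint, reflects isomorphisms and preserves
coequalizers of reflexive pairs.
\end{lemma}

\begin{proof}
Bijective complete homomorphisms are invertible. Under Tarski duality the functor is
$\Pow:\SET^{\op}\to\SET$. This has a left adjoint, since functions $X\to\Pow Y$ and
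functions $Y\to\Pow X$ both amount to subsets of $X\times Y$.

A reflexive pair in $\SET^{\op}$ is a pair of functions $f,g:X\rightrightarrows Y$
with a common retraction. Let $E\subseteq X$ be their equalizer; applying the
retraction, we see that $fx=gx'$ forces $x=x'\in E$. The restriction map
$\Pow X\to\Pow E$ is surjective and coequalizes $f^{-1}$ and $g^{-1}$. Moreover, if
$S\cap E=S'\cap E$, then $T=f[S]\cup g[S']$ satisfies
$f^{-1}T=S\cup(S'\cap E)=S$ and likewise $g^{-1}T=S'$. So the restriction map is the
coequalizer of $f^{-1}$ and $g^{-1}$.
\end{proof}

We can now prove the theorem of De Berardinis and Ghilardi.

\begin{theorem}\label{thm:main}
Profinite modal algebras are monadic over $\CABA$ and over $\SET$, via the forgetful
functors.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:adj}--\ref{prop:coeq}, $U$ satisfies the three hypotheses
of Beck's theorem. By Lemma~\ref{lem:power}, so does $\CABA\to\SET$. Each hypothesis
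is stable under composition of functors, so the composite satisfies them too.
\end{proof}

\section{Varieties and Kripke Frames}\label{sec:var}

The following statement includes the finitely approximable varieties of modal
algebras considered in~\cite{DG}. The additional operations need not be additive or
monotone.

\begin{theorem}
Let $\mV$ be a variety of Boolean algebras with finitely many additional finitary
operations, and let $\mV_f$ be the category of its finite members. Then
$\Pro{\mV_f}$ is monadic over $\CABA$ and over $\SET$. The free object on a set $X$
is the profinite completion of the free $\mV$-algebra on $X$.
\end{theorem}

\begin{proof}
Since $\mV_f$ is closed under finite products, subalgebras and quotients, the proof
of Theorem~\ref{thm:main} applies with one change. In Remark~\ref{rem:eq}, take
$\Psi(B)=\prod_\omega\SET(B^{n_\omega},C)$, where $\omega$ ranges over the additional
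operations and $n_\omega$ is the arity of $\omega$. The parallel arrows send $h$ to
$(h\circ\omega_M)_\omega$ and to $(\omega_C\circ h^{n_\omega})_\omega$.

By the proof of Proposition~\ref{prop:adj}, the free object on $X$ is the functor
$C\mapsto\SET(X,C)\cong\mV(L,C)$, where $L$ is the free $\mV$-algebra on $X$. By
Theorem~\ref{thm:pro}(iii), it is the limit of $C$ over all homomorphisms $L\to C$
with $C$ in $\mV_f$, which is the profinite completion of $L$.
\end{proof}

For completeness, we also derive the coalgebraic form of Theorem~\ref{thm:main}
given in~\cite{DG}. A \emph{Kripke frame} is a set $P$ with a map $R:P\to\Pow P$,
and a \emph{p-morphism} $f:(P,R)\to(Q,S)$ is a function with $S(fp)=f[R(p)]$ for all
$p$. A frame is \emph{locally finite} if each point lies in a finite subset closed
under $R$. Write $\KFrf$ and $\KFrlf$ for the categories of finite and of locally
finite frames. The powerset functor gives the familiar duality
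$\MAf^{\op}\simeq\KFrf$. The next proof uses a standard argument on coalgebras for
finitary functors (cf.~\cite{AP}).

\begin{proposition}
$\KFrlf$ is equivalent to $(\Pro{\MAf})^{\op}$, and its underlying set functor is
comonadic.
\end{proposition}

\begin{proof}
In a locally finite frame, $R$ takes values in the finite powerset $\Pow_fP$, and
$\Pow_f$ preserves filtered colimits of sets. So $\KFrlf$ has filtered colimits,
computed on underlying sets; the colimit is locally finite because p-morphisms map
finite closed subsets onto finite closed subsets. By Theorem~\ref{thm:pro}(iv), the
finite duality extends to a functor $Z:(\Pro{\MAf})^{\op}\to\KFrlf$ preserving
filtered colimits. It is essentially surjective, since a locally finite frame is the
directed union of its finite closed subsets.

For $P$ finite, $\Hom(P,Q)$ is the equalizer of two maps
$Q^P\rightrightarrows(\Pow_fQ)^P$, so it preserves filtered colimits in $Q$. Hence,
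in both categories, the morphisms between filtered colimits $\colim P_i$ and
$\colim Q_j$ of finite frames are given by $\lim_i\colim_j\Hom(P_i,Q_j)$. Thus $Z$
is an equivalence. By the uniqueness in Theorem~\ref{thm:pro}(iv), it identifies
$\KFrlf\to\SET$ with $U^{\op}$, which is comonadic by Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions}

The proof splits the monadicity of profinite modal algebras into two independent
facts. The first is that forgetting finitely many operations of finite algebras
induces a functor between Pro-Completions which satisfies the crude form of Beck's
theorem; nothing modal or Boolean is used there. The second is Par\'e's lemma on the
powerset functor, and this is the only place where Boolean algebras behave better
than sets. Kripke frames remain the natural tool for describing the free objects
point by point, as in the universal model construction of~\cite{DG}, which we have
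not revisited.

\begin{thebibliography}{99}

\bibitem{Pare} R.~Par\'e. Colimits in topoi. \emph{Bull. Amer. Math. Soc.}
80:556--561, 1974.

\bibitem{DG} M.~De Berardinis and S.~Ghilardi. Profiniteness, monadicity and
universal models in modal logic. \emph{Ann. Pure Appl. Logic} 175, 2024.
arXiv:2305.04592.

\bibitem{DG2} M.~De Berardinis and S.~Ghilardi. A proof theory for profinite modal
algebras. arXiv:2507.06007.

\bibitem{DB} M.~De Berardinis. Finite coproducts, coregularity and coexactness for
profinite interior algebras. arXiv:2509.13058.

\bibitem{Manes} E.~Manes. A triple theoretic construction of compact algebras. In
\emph{Seminar on Triples and Categorical Homology Theory}, Lecture Notes in Math.~80.
Springer, 1969.

\bibitem{Gehrke} M.~Gehrke. Stone duality, topological algebra, and recognition.
\emph{J. Pure Appl. Algebra} 220:2711--2747, 2016.

\bibitem{KG} J.~F. Kennison and D.~Gildenhuys. Equational completion, model induced
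triples and pro-objects. \emph{J. Pure Appl. Algebra} 1:317--346, 1971.

\bibitem{Lim} Lim Chong-Keang. Tripleableness of pro-$C$-groups. \emph{J. Austral.
Math. Soc. Ser.~A} 21:299--309, 1976.

\bibitem{Avery} T.~Avery. \emph{Structure and Semantics}. PhD thesis, 2017.
arXiv:1708.01050.

\bibitem{Meyer} C.~V. Meyer. Approximation filtrante de diagrammes finis par Pro-$C$.
\emph{Ann. Sci. Math. Qu\'ebec} 4:35--57, 1980.

\bibitem{Deligne} P.~Deligne. Cat\'egories tannakiennes. In \emph{The Grothendieck
Festschrift}, vol.~II. Birkh\"auser, 1990.

\bibitem{CWM} S.~Mac Lane. \emph{Categories for the Working Mathematician}. Second
edition. Springer, 1998.

\bibitem{Stone} P.~T. Johnstone. \emph{Stone Spaces}. Cambridge University Press,
1982.

\bibitem{KS} M.~Kashiwara and P.~Schapira. \emph{Categories and Sheaves}. Springer,
2006.

\bibitem{BW} M.~Barr and C.~Wells. \emph{Toposes, Triples and Theories}. Springer,
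1985.

\bibitem{Elephant} P.~T. Johnstone. \emph{Sketches of an Elephant}, vol.~1. Oxford
University Press, 2002.

\bibitem{AP} J.~Ad\'amek and H.-E. Porst. On tree coalgebras and coalgebra
presentations. \emph{Theoret. Comput. Sci.} 311:257--283, 2004.

\end{thebibliography}
\end{document}
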